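\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}

\title{Lattice permutations with $L^1$ and $L^2$ distances: polynomial mixing in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lattice permutations are the higher dimensional versions of Mallows permutation models with $L^1$ and $L^2$ distances. A bijection $\sigma$ of the box $\{1,\dots,N\}^d$ receives the weight $\exp(-\beta\sum_x|\sigma(x)-x|_p^p)$, where $p\in\{1,2\}$. For $d\geq 3$ and small fixed $\beta$, they model the long cycles of a condensed Bose gas. In this regime no polynomial convergence bound has been known for the Metropolis or hit and run algorithms used to simulate them.

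We prove that for the $L^1$ distance, every $d\geq 3$ and every $\beta\leq\beta_0(d)$, both algorithms mix in time polynomial in $N$ from the worst starting state. Exchanges between neighboring sites already suffice. The proof removes the defect from the canonical paths of Jerrum and Sinclair by shifting particles along a random curve. The cost of this shift is controlled, under all boundary conditions, by the Alexandrov--Fenchel inequality.

For the $L^2$ distance we obtain the same result when $\beta\leq\beta_0/N$, which for hit and run is the right range up to a logarithm. For all $\beta\leq\beta_0$, the Metropolis algorithm for this distance converges in polynomial time from a warm start, and from any start under slow cooling. Polynomial lower bounds for the $L^1$ model are also given.
\end{abstract}

\section{Introduction}\label{S1}

Many natural laws on permutations penalize each point by the distance it travels. Statisticians know them as Mallows permutation models \cite{Mal}. When the points fill a box in $\mathbb{Z}^d$ they are called lattice permutations, and they serve as a simplified version of Feynman's description of the Bose gas \cite{Fey}. Let $\Lambda=\{1,\dots,N\}^d$ and $n=N^d$, and let $S_{N,d}$ be the set of bijections of $\Lambda$. For $\beta>0$, the $L^1$ model and the $L^2$ model are the probability measures
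\begin{equation*}
\PP_{\beta,d}(\sigma)\propto e^{-\beta\sum_{x}|\sigma(x)-x|_1},\qquad
\tilde\PP_{\beta,d}(\sigma)\propto e^{-\beta\sum_{x}|\sigma(x)-x|_2^2}
\end{equation*}
on $S_{N,d}$. We say that the \emph{particle} $x$ occupies the \emph{site} $\sigma(x)$.

Much of what is believed about these measures comes from simulations that repeatedly exchange two particles. Do such simulations reach equilibrium? For $d=1$, Zhong \cite{Zho} proved that hit and run algorithms mix in $O(\log n)$ steps when $\beta\leq c/n$ in the $L^1$ model and $\beta\leq c/n^2$ in the $L^2$ model. At these scales a typical particle crosses a positive fraction of the system. He also proposed hit and run algorithms for $d\geq2$ and left their analysis open. The regime of physical interest is $d\geq 3$ with $\beta$ small and \emph{fixed} as $N\to\infty$. There the particles move a bounded distance, and yet the cycles are expected to be macroscopic.

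We establish the following for every $d\geq 3$, with a constant $\beta_0>0$ that depends only on $d$.
\begin{itemize}
\item For the $L^1$ model with $\beta\leq\beta_0$, the Metropolis algorithm, its nearest neighbor version and the hit and run algorithm all have mixing time polynomial in $n$ (Theorem \ref{main}). For fixed $\beta$, none of them mixes in polylogarithmic time (Theorem \ref{lower}).
\item For the $L^2$ model the same upper bound holds when $\beta\leq\beta_0/N$. The hit and run algorithm needs superpolynomial time once $\beta N/\log N\to\infty$ (Proposition \ref{stuck}).
\item For the $L^2$ model with any $\beta\leq\beta_0$, the Metropolis algorithm converges in polynomial time from a warm start. It does so from every start if the parameter is raised slowly from $0$ to $\beta$ (Theorem \ref{warm}).
\end{itemize}
The worst case mixing time of the Metropolis algorithm for the $L^2$ model at fixed $\beta$ is not settled here. Neither is the case $d=2$ at fixed $\beta$. Our exponents are explicit but certainly not optimal.

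The idea of the proof is as follows. Two permutations can be joined by unwinding the cycles of their quotient. The intermediate configurations have one empty site and one doubly occupied site. Repairing this defect with a single long jump may cost a factor exponential in $N$. We instead draw a curve between the two sites, which we call a \emph{string}, and shift particles along it by a bounded distance. Any fixed string may still be exponentially expensive. For $d\geq 3$, however, the string can be chosen at random so that two independent copies rarely meet, and then the repaired configuration has a density with bounded second moment. This rules out bottlenecks of polynomially large measure. The second moment bound holds under every boundary condition, so by conditioning we can also rule out bottlenecks of exponentially small measure.

Sections \ref{S1.1} and \ref{S1.2} describe earlier work and the origins of our tools.

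\subsection{Lattice permutations}\label{S1.1}

Gandolfo, Ruiz and Ueltschi \cite{GRU} found numerically that the three dimensional $L^2$ model has macroscopic cycles at small $\beta$. Grosskinsky, Lovisolo and Ueltschi \cite{GLU} observed Poisson--Dirichlet statistics for the cycle lengths, and Betz \cite{Bet} studied the planar model. These simulations use Metropolis dynamics. Klippel, Taggi and Wu \cite{KTW} proved long range order and the existence of macroscopic cycles for related bipartite models with reflection positive weights. For $d=1$, see Fyodorov and Muirhead \cite{FM} on the band structure and Drogin and Hern\'andez \cite{DH} on the localization of cycles.

Although $\beta$ is small, the model is not a small perturbation of the uniform law. It confines every particle near its own position. Since each site holds exactly one particle, the displacements form a divergence free flow, and this constraint acts over long distances. We shall see in Section \ref{S5} that the total area enclosed by the cycles is a slow observable.

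\subsection{Markov chains on perfect matchings}\label{S1.2}

A lattice permutation is a weighted perfect matching of a complete bipartite graph. Jerrum and Sinclair \cite{JS} and Jerrum, Sinclair and Vigoda \cite{JSV} showed how to sample such matchings in polynomial time, using chains that pass through matchings with holes. Our question is therefore about the algorithms, and not about the complexity of sampling.

Chains that stay on perfect matchings are much less understood. The transposition chain of Diaconis, Graham and Holmes \cite{DGH} can be exponentially slow. It is rapidly mixing on monotone graphs, which are one dimensional in nature \cite{DJM}, and on graphs of large minimum degree; see \cite{KL}. For planar lattices one has height functions \cite{LRS,Wil}. For dimers in higher dimensions, even the irreducibility of local dynamics is delicate \cite{HLT}. To our knowledge, Theorem \ref{main} is the first polynomial mixing bound for a local chain on perfect matchings of a three dimensional box in a regime with long range correlations.

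We use the canonical paths of \cite{JS}, with the normalization of the hole weights from \cite{JSV}. Random paths with exponential intersection tails in three dimensions are due to Benjamini, Pemantle and Peres \cite{BPP}, and our construction is a variant of that of H\"aggstr\"om and Mossel \cite{HM}. Second moment arguments over such paths appear in detection problems \cite{ACHZ}, in group synchronization \cite{AMMSS} and in the study of spin systems on the Nishimori line \cite{GS}. The conditioning argument is in the spirit of localization schemes \cite{CE}. Weak Poincar\'e inequalities were combined with annealing in \cite{HMRW}.

\bigskip

Section \ref{S2} defines the algorithms, and Section \ref{S3} proves the mixing time upper bounds. Section \ref{S4} treats the $L^2$ model at fixed $\beta$. Section \ref{S5} contains the lower bounds.

We write $[M]=\{1,\dots,M\}$ and $Q_M=[1,M]^d\subset\RR^d$, and we assume $N\geq2$. Distances refer to the sup norm $|\cdot|$ on $\RR^d$. The cardinality of a set $A$ is $\#A$, and $\|\cdot\|_p$ is the $L^p$ norm under the probability measure being discussed. Juxtaposition of maps means composition. Thus $(y\,z)\sigma$ is obtained from $\sigma$ by exchanging the occupants of the sites $y$ and $z$. The positive constants $C,c$ depend only on $d$ and may change from line to line.

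\section{Metropolis and hit and run algorithms for lattice permutations}\label{S2}

Let $\mu$ be either $\PP_{\beta,d}$ or $\tilde\PP_{\beta,d}$.

\subsection{The Metropolis algorithms}

The \emph{Metropolis algorithm} picks two independent uniform sites $y,z$. It moves from $\sigma$ to $(y\,z)\sigma$ with probability $\min\{1,\mu((y\,z)\sigma)/\mu(\sigma)\}$, and otherwise stays at $\sigma$. The \emph{local Metropolis algorithm} does nothing with probability $1/2$. Otherwise it applies the same rule to a uniform nearest neighbor edge $\{y,z\}$ of $\Lambda$. Both chains are reversible with respect to $\mu$. Both hold with probability at least $1/n$, so their spectra lie in $[-1+2/n,1]$.

\subsection{The hit and run algorithm}\label{S2.2}

This algorithm comes from \cite[Section 5]{Zho} and builds on \cite{AD}. Put $G(s,t)=e^{-2\beta(t-s)_+}$ for the $L^1$ model and $G(s,t)=e^{2\beta st}$ for the $L^2$ model. In both cases $\mu(\sigma)\propto\prod_{x\in\Lambda}\prod_{j=1}^dG(x_j,\sigma(x)_j)$. One step from $\sigma$ has two parts.
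\begin{itemize}
\item Draw independent variables $u_{x,j}$, uniform on $[0,G(x_j,\sigma(x)_j)]$. Call $\tau\in S_{N,d}$ \emph{allowed} if $u_{x,j}\leq G(x_j,\tau(x)_j)$ for all $x$ and $j$.
\item For $j=1,\dots,d$ in turn, resample the permutation uniformly among the allowed ones in which every particle keeps all its coordinates except possibly the $j$th.
\end{itemize}

If $\sigma$ has law $\mu$, then $(\sigma,u)$ is uniform on the set of pairs in which $\sigma$ is allowed. On this probability space, let $\Pi_0$ be the conditional expectation given $\sigma$. For $j\in[d]$, let $\Pi_j$ be the conditional expectation given $u$ and $(\sigma(x)_l)_{x\in\Lambda,\,l\neq j}$. These are orthogonal projections, and the transition operator acts on functions of $\sigma$ by
\begin{equation}\label{proj}
Pf=\Pi_0\Pi_1\cdots\Pi_df.
\end{equation}

\section{Mixing time analysis of the algorithms}\label{S3}

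\subsection{Background on mixing times and permanents}\label{S3.1}

Let $P$ be a Markov chain on a finite set with positive stationary law $\mu$. Its mixing time $\tmix$ is the least $t$ such that $\|P^t(\sigma,\cdot)-\mu\|_{TV}\leq1/4$ for all $\sigma$. If $\|Pf\|_2\leq(1-\alpha)\|f\|_2$ for every $f$ of mean zero, then
\begin{equation}\label{l2mix}
\tmix\leq\big\lceil\alpha^{-1}\log\big(4/\min_\sigma\mu(\sigma)\big)\big\rceil.
\end{equation}
For reversible $P$, let $\cE(f)=\langle f,f-Pf\rangle_\mu$. Cheeger's inequality states that if $\cE(1_A)\geq h\mu(A)$ whenever $\mu(A)\leq1/2$, then $\cE(f)\geq\frac12h^2\Var_\mu(f)$ for all $f$. See \cite[Chapters 12 and 13]{LP}.

Fix a positive matrix with $m$ rows and $m-2$ columns. For positive vectors $s,t\in\RR^m$, let $B(s,t)$ be the permanent of the matrix obtained by appending the columns $s$ and $t$. The Alexandrov--Fenchel inequality for permanents (see \cite{vL}) states that
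\begin{equation}\label{AF}
B(s,s)B(t,t)\leq B(s,t)^2.
\end{equation}
For positive vectors $s,s',t$, apply it to the pair $s/B(s,t)+s'/B(s',t)$ and $t$, and keep only the cross term on the left. This gives the familiar consequence
\begin{equation}\label{AF2}
B(s,s')B(t,t)\leq2B(s,t)B(s',t).
\end{equation}

\subsection{Main results}\label{S3.2}

\begin{theorem}\label{main}
Let $d\geq3$. There are constants $\beta_0,C>0$, depending only on $d$, with the following property. For every $N\geq2$ and every $0<\beta\leq\beta_0$, the Metropolis algorithm, the local Metropolis algorithm and the hit and run algorithm for $\PP_{\beta,d}$ each satisfy
\begin{equation}
\tmix\leq Cn^{27}.
\end{equation}
The same bound holds for $\tilde\PP_{\beta,d}$ when $0<\beta\leq\beta_0/N$.
\end{theorem}

We deduce this from an inequality for more general measures. Give each particle $i\in\Lambda$ a potential $V_i:Q_N\to\RR$, put $K_i=e^{-V_i}$, and let $\mu(\sigma)\propto\prod_iK_i(\sigma(i))$. Consider two conditions.
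\begin{itemize}
\item[(A1)] $|V_i(y)-V_i(z)|\leq\epsilon|y-z|$ for all $i,y,z$.
\item[(A2)] For every $M\in[N]$, every particle $i$ and all $u,v\in Q_M$, there is a continuous curve in $Q_M$ from $u$ to $v$ on which, for every particle $j$,
\begin{equation*}
V_i-V_j\leq\max\{V_i(u)-V_j(u),\,V_i(v)-V_j(v)\}.
\end{equation*}
\end{itemize}
Condition (A2) is a version of Loeper's maximum principle from optimal transport \cite{Loe}. Define
\begin{equation*}
\cD(f)=\sum_{\{y,z\}}\sum_\sigma\mu(\sigma)\big(f((y\,z)\sigma)-f(\sigma)\big)^2,
\end{equation*}
where the first sum is over the nearest neighbor edges of $\Lambda$.

\begin{theorem}\label{iso}
Let $d\geq3$. There is $\epsilon_0=\epsilon_0(d)>0$ such that, if \textup{(A1)} and \textup{(A2)} hold with $\epsilon\leq\epsilon_0$, then every $A\subseteq S_{N,d}$ with $\mu(A)\leq1/2$ satisfies
\begin{equation}
\mu(A)\leq Cn^{11}\cD(1_A).
\end{equation}
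\end{theorem}

\begin{remark}
The verification in Section \ref{S3.5} applies to $V_i(y)=\beta|y-h_i|_1$ for arbitrary points $h_i\in\RR^d$. Hence the Metropolis algorithms also mix rapidly for the assignment of any $n$ points to the sites of $\Lambda$ with $L^1$ cost and $\beta\leq\beta_0$.
\end{remark}

\begin{remark}
The assumption $d\geq3$ enters only through Lemma \ref{hit}. For $d=2$, replace the coefficients in (\ref{Xi}) by $c_j=1/(8\log_2(2N))$ for $2^j\leq N$ and $c_j=0$ otherwise. The proof of that lemma then gives $\kappa\leq C(\log N)^3$. So both theorems hold for $d=2$ with $\beta_0$ and $\epsilon_0$ replaced by $c(\log N)^{-3}$.
\end{remark}

\subsection{Random strings}\label{S3.3}

This subsection is geometric, and the potentials play no role in it. A \emph{subsystem} consists of an integer $M\in[N]$, a set of sites $D\subseteq[M]^d$ and a set of particles $I$, such that $\#I=\#D$ and every point of $Q_M$ is within distance $2$ of $D$. Fix a subsystem with $\#D\geq2$. Let $q:Q_M\to D$ send each point to a nearest site of $D$. Let $\phi:\RR^d\to Q_M$ fold each coordinate into $[1,M]$ by repeated reflection.

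Let $U_{j,l}$, $j,l\geq0$, be independent and uniform on $[-1,1]^d$. Define
\begin{equation}\label{Xi}
\Xi(s)=\int_0^s\sum_{j\geq0}c_jU_{j,\lfloor t/2^j\rfloor}\,dt,\qquad c_j=\frac1{8(j+1)^2}.
\end{equation}
This process is $\frac14$-Lipschitz, and $\Xi(0)=0$. For distinct $a,b\in D$, put $L=|b-a|$. The \emph{string} from $a$ to $b$ is the curve
\begin{equation*}
\gamma_{ab}(s)=\phi\Big(a+\frac sL(b-a)+\Xi(\min\{s,L-s\})\Big),\qquad0\leq s\leq L.
\end{equation*}
The string $\gamma_{aa}$ is the single point $a$. Choose a coordinate in which $a$ and $b$ differ by $L$, and call it the \emph{main coordinate}. Before folding, it moves monotonically from its value at $a$ to its value at $b$, with speed at least $3/4$. Folding therefore does not affect it, and
\begin{equation}\label{bilip}
\tfrac34|s-t|\leq|\gamma_{ab}(s)-\gamma_{ab}(t)|\leq\tfrac54|s-t|.
\end{equation}

\begin{lemma}\label{hit}
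Let $d\geq3$ and $R\geq1$. Let $\Gamma\subseteq\RR^d$ be a Borel set whose intersection with any ball of radius $k\geq1$ has volume at most $Rk$. Let $0\leq\ell\leq M-1$ be an integer, and let $\alpha:[0,\ell]\to\RR^d$ be deterministic and $1$-Lipschitz. Let $J$ count the integers $s\in[0,\ell]$ with $\phi(\alpha(s)+\Xi(s))\in\Gamma$. There is $\kappa=\kappa(d,R)\geq1$ such that
\begin{equation*}
\EE e^{tJ}\leq1+4t\,\EE J\leq3\qquad\text{for }0\leq t\leq1/(4\kappa).
\end{equation*}
\end{lemma}

\begin{proof}
Let $H_s$ be the event that $s$ is counted. It belongs to the $\sigma$-field $\mathcal F_s$ generated by the variables $U_{j,l}$ with $l2^j<s$. Take integers $s\geq0$ and $k\geq1$ with $s+k\leq\ell$. The interval $[s,s+k]$ contains a dyadic interval $[l2^j,(l+1)2^j]$ with $j\geq 0$ and $2^j\geq k/4$. The variable $U_{j,l}$ is not among those generating $\mathcal F_s$, and it contributes $c_j2^jU_{j,l}$ to $\Xi(s+k)$. Given $\mathcal F_s$, the point $\alpha(s+k)+\Xi(s+k)$ therefore has density at most $Ck^{-d}\log^{2d}(k+1)$. It also lies in a known ball of radius $2k$.

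Since $k\leq M-1$, this ball splits into at most $C$ pieces on which $\phi$ is an isometry. Its image lies in a ball of radius $2k$. Hence
\begin{equation*}
\PP(H_{s+k}\mid\mathcal F_s)\leq CRk^{1-d}\log^{2d}(k+1).
\end{equation*}
As $d\geq3$, the sum of these bounds over $k$ is at most some $\kappa\geq1$. In particular $\EE J\leq1+\kappa$. Put $\delta=e^t-1\leq2t\leq1/(2\kappa)$. Successive conditioning gives
\begin{equation*}
\EE e^{tJ}=1+\sum_{m\geq1}\delta^m\sum_{s_1<\dots<s_m}\PP(H_{s_1}\cap\dots\cap H_{s_m})
\leq1+\delta\,\EE J\sum_{m\geq0}(\delta\kappa)^m.
\end{equation*}
The last sum is at most $2$, and the lemma follows.
\end{proof}

From now on $r=400$. The \emph{overlap} $\cS(\gamma,\gamma')$ of two curves is the set of sites of $D$ that are within distance $r$ of $\gamma$ and within distance $2r$ of $\gamma'$.

Let $\gamma,\gamma'$ be independent copies of $\gamma_{ab}$. Condition on $\gamma'$, and let $\Gamma$ be its $(3r+1)$-neighborhood. By (\ref{bilip}), $\Gamma$ satisfies the hypothesis of Lemma \ref{hit} with $R=C$. Apply the lemma to the two halves of $\gamma$, one starting from $a$ and the other from $b$, and call the two counts $J_1,J_2$. Each site of the overlap is within distance $r+1$ of a counted point. So $\#\cS\leq C(J_1+J_2)$, and
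\begin{equation}\label{halves}
e^{t\#\cS}\leq\tfrac12\big(e^{2CtJ_1}+e^{2CtJ_2}\big).
\end{equation}
Consequently there is $t_0=t_0(d)\in(0,1)$ such that, for all $a,b\in D$,
\begin{equation}\label{EIT}
\EE\,e^{t_0\#\cS(\gamma,\gamma')}\leq3.
\end{equation}
For $a=b$ this holds simply because $\#\cS\leq C$.

We next use strings to remove a defect. A map from $I$ or from $D$ into $D$ has \emph{type} $(a,b)$ if its multiset of values is $D$ with $a$ replaced by $b$. For $a\neq b$, this means that $a$ is empty and $b$ is occupied twice. The maps of type $(a,a)$ are the bijections.

A \emph{state} is a triple $(\xi,a,b)$ in which $\xi:I\to D$ has type $(a,b)$. A \emph{step} moves one particle from $b$ to a site $b'\in D$ with $|b-b'|\leq5$, and produces a state $(\xi',a,b')$. A \emph{defect path} from a bijection $\sigma$ to a bijection $\tau$ is a finite sequence of states whose first map is $\sigma$ and whose last map is $\tau$. Each of its transitions is either a step or a change from $(\xi,a,a)$ to $(\xi,a',a')$.

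A map $\theta:D\to D$ is \emph{$k$-close} to a curve if it moves every site by at most $k$ and fixes every site at distance more than $k$ from the curve. A transposition $(y\,z)$ is \emph{short} if $|y-z|\leq r$.

\begin{lemma}\label{lift}
There is a set of at most $Cn^3$ labels $\lambda$, each equipped with a deterministic pair $(a_\lambda,b_\lambda)\in D^2$ and a map $\Theta_\lambda:D\to D$ determined by $\Xi$, such that the following hold for every value of $\Xi$.
\begin{itemize}
\item[(i)] $\Theta_\lambda$ has type $(a_\lambda,b_\lambda)$ and is $r$-close to $\gamma_{a_\lambda b_\lambda}$.
\item[(ii)] For every defect path from $\sigma$ to $\tau\neq\sigma$, there is a sequence of bijections from $\sigma$ to $\tau$ whose consecutive terms differ by short transpositions. For each term $\eta$ there is a label $\lambda$ such that the defect path visits $(\Theta_\lambda\eta,a_\lambda,b_\lambda)$.
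\end{itemize}
\end{lemma}

\begin{proof}
We first attach a shift to each string. We then deform the shift when an endpoint moves, and finally follow the defect path.

\paragraph{Part 1}
Let $\theta_{aa}$ be the identity. For $a\neq b$, put $L=|b-a|$, $k=\max\{1,\lfloor L/6\rfloor\}$ and $y_j=q(\gamma_{ab}(jL/k))$ for $0\leq j\leq k$. Then $y_0=a$ and $y_k=b$. By (\ref{bilip}), these sites are distinct, and consecutive ones are at distance at most $19$. Let $\theta_{ab}$ send $y_j$ to $y_{j+1}$ for $j<k$ and fix all other sites. It has type $(a,b)$.

\paragraph{Part 2}
Let $|b-b'|\leq5$, and let $y$ be one of the at most two preimages of $b$ under $\theta_{ab}$. Let $\theta$ agree with $\theta_{ab}$, except that $\theta(y)=b'$. Both $\theta$ and $\theta_{ab'}$ have type $(a,b')$. So we can choose, by a fixed rule, a permutation $g$ of $D$ with
\begin{equation*}
\theta_{ab'}=\theta g.
\end{equation*}

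Write $\gamma=\gamma_{ab'}$ and $L'=|b'-a|$, so that $|L-L'|\leq5$. For $s\leq\min\{L,L'\}$, the definition gives $|\gamma_{ab}(s)-\gamma(s)|\leq10+5/4$. For $L'<s\leq L$, it gives $|\gamma_{ab}(s)-b'|\leq25/4+5$. Thus $\gamma_{ab}$ stays within distance $12$ of $\gamma$, and both $\theta$ and $\theta_{ab'}$ are $24$-close to $\gamma$.

It follows that $g$ moves each site by at most $48$. Let $T$ be the set of sites within distance $48$ of $\gamma$. If $z\notin T$, then $\theta(gz)=z$. So $gz$ is within $24$ of $z$, hence more than $24$ from $\gamma$, and $gz=\theta(gz)=z$. Thus $g$ is supported on $T$.

Let $\chi$ be the main coordinate of $\gamma$, or any coordinate if $b'=a$. Two sites of $T$ whose values of $\chi$ differ by at most $48$ are at distance at most $96+\frac53\cdot144=336$. Order $T$ by increasing $\chi$. If $g$ is not the identity, let $z$ be the first site that it moves, and put $z'=g^{-1}z$. Both $\chi(z')$ and $\chi(gz)$ lie in $[\chi(z),\chi(z)+48]$. Hence $(z\,z')$ is short. The permutation $g\circ(z\,z')$ fixes $z$, sends $z'$ to $gz$, and still changes $\chi$ by at most $48$ at every site.

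Repeating this operation and reversing the order, we obtain permutations $g_0=\mathrm{id},g_1,\dots,g_n=g$. They are supported on $T$ and move each site by at most $336$. Each $g_{l+1}^{-1}g_l$ is a short transposition or the identity.

A label $\lambda$ consists of $a$, $b$, $b'$, an index in $\{1,2\}$ that selects $y$, and $l\in\{0,\dots,n\}$. There are at most $Cn^3$ labels. Set $(a_\lambda,b_\lambda)=(a,b')$ and $\Theta_\lambda=\theta g_l$. This proves (i).

\paragraph{Part 3}
At each state $(\xi,a,b)$ of the defect path we maintain a bijection $\eta$ with $\xi=\theta_{ab}\eta$. When $a=b$ this forces $\eta=\xi$. In particular we start at $\sigma$ and finish at $\tau$, and a change of $a$ requires no move.

Suppose that the next step moves the particle $i$ to $b'$ and produces $\xi'$. Take $y=\eta(i)$ in Part 2, so that $\xi'=\theta\eta$. We pass through the bijections $\eta_l=g_l^{-1}\eta$ for $0\leq l\leq n$. They satisfy $(\theta g_l)\eta_l=\xi'$, and in particular $\theta_{ab'}\eta_n=\xi'$. Consecutive ones are equal or differ by a short transposition. Discarding repeated consecutive terms proves (ii).
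\end{proof}

\subsection{A weak isoperimetric inequality}\label{S3.4}

We keep the subsystem fixed. For any map $\xi:I\to D$, put $\pi(\xi)=\prod_{i\in I}K_i(\xi(i))$. Let $Z$ be the total weight of the bijections, and let $\nu=\pi/Z$ be the resulting law on bijections. Thus $Z$ is the permanent of the matrix with columns $K(y)=(K_i(y))_{i\in I}$, $y\in D$. In forms such as $B$ we abbreviate the column $K(y)$ to $y$.

Let $Z_{ab}$ be this permanent with the column $K(a)$ replaced by $K(b)$. If $\theta:D\to D$ has type $(a,b)$, then $\sum_\sigma\pi(\theta\sigma)=Z_{ab}$, where the sum is over bijections. Hence the maps $I\to D$ of type $(a,b)$ have total weight at most $Z_{ab}$. By (\ref{AF}),
\begin{equation}\label{ZZ}
Z_{ab}Z_{ba}\leq Z^2.
\end{equation}

Write $w_\theta(\sigma)=\pi(\theta\sigma)/\pi(\sigma)$. Suppose that $\theta$ and $\theta'$ are $r$-close to the curves $\gamma$ and $\gamma'$, respectively, and let $\cS=\cS(\gamma,\gamma')$. Then
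\begin{equation}\label{cocycle}
w_\theta(\sigma)w_{\theta'}(\sigma)=w_{\theta'\theta}(\sigma)\prod_{y\in\cS}
\frac{K_{\sigma^{-1}y}(\theta y)\,K_{\sigma^{-1}y}(\theta'y)}{K_{\sigma^{-1}y}(\theta'\theta y)\,K_{\sigma^{-1}y}(y)}.
\end{equation}
Indeed, this is an identity if the product is taken over all of $D$. For $y\notin\cS$, either $\theta y=y$, or $\theta'$ fixes both $y$ and $\theta y$. In each case the factor equals $1$.

The next lemma is the key estimate. The ratio $Z_{ab}/Z$ may be exponentially large or small, and we do not need to know its value.

\begin{lemma}\label{second}
Assume \textup{(A1)}. If the maps $\theta,\theta'$ above both have type $(a,b)$, then
\begin{equation*}
\nu(w_\theta w_{\theta'})\leq e^{2r\epsilon(1+\#\cS)}\,(Z_{ab}/Z)^2.
\end{equation*}
\end{lemma}

\begin{proof}
Each factor of the product in (\ref{cocycle}) is at most $e^{2r\epsilon}$. It remains to show that $\nu(w_{\theta'\theta})\leq e^{2r\epsilon}(Z_{ab}/Z)^2$. If $a=b$, then $\theta'\theta$ is a bijection, the left side is $1$, and $Z_{ab}=Z$.

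Let $a\neq b$, and put $a'=\theta'a$ and $b'=\theta'b$. Since $\theta'$ omits the value $a$, we have $a'\neq a$. The multiset of values of $\theta'\theta$ is $D\setminus\{a,a'\}$ together with $b$ and $b'$. Form $B$ from the columns indexed by $D\setminus\{a,a'\}$. Then
\begin{equation*}
Z\,\nu(w_{\theta'\theta})=B(b,b'),\qquad Z=B(a,a'),\qquad Z_{ab}=B(b,a').
\end{equation*}
Since $|a-a'|\leq r$ and $|b-b'|\leq r$, condition (A1) and (\ref{AF}) give
\begin{equation*}
B(b,b')B(a,a')\leq e^{2r\epsilon}B(b,b)B(a',a')\leq e^{2r\epsilon}B(b,a')^2.\qedhere
\end{equation*}
\end{proof}

We now recall the canonical path of \cite{JS} between two bijections $\sigma$ and $\tau$. Fix an order on $D$, and treat the nontrivial cycles of $\tau\sigma^{-1}$ in the order of their least elements. Consider a cycle $a=z_0,z_1,\dots,z_k=a$ with least element $a$. For $l=1,\dots,k$, move the particle $\sigma^{-1}(z_{l-1})$ from $z_{l-1}$ to $z_l$. While this cycle is treated, the states have the form $(\xi,a,z_l)$ with $0\leq l\leq k$. We call the whole sequence the \emph{coarse path}, since its moves may be long.

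\begin{lemma}\label{coarse}
Let $\sigma,\tau$ be independent with law $\nu$, for arbitrary positive weights $K_i$. The coarse path visits a given state $(\xi,a,b)$ with probability at most $2\pi(\xi)Z_{ba}/Z^2$.
\end{lemma}

\begin{proof}
If the state is visited, define $\bar\xi$ by the multiset identities $\{\xi(i),\bar\xi(i)\}=\{\sigma(i),\tau(i)\}$. Then $\bar\xi$ has type $(b,a)$, and $\pi(\sigma)\pi(\tau)=\pi(\xi)\pi(\bar\xi)$. The pairs $\{\xi(i),\bar\xi(i)\}$ determine the cycles of $\tau\sigma^{-1}$ up to orientation. On the cycles whose least element precedes $a$ we have $\xi=\tau$, and on those whose least element follows $a$ we have $\xi=\sigma$. The cycle through $a$ has two orientations. So each $\bar\xi$ arises from at most two pairs $(\sigma,\tau)$. Sum over $\bar\xi$.
\end{proof}

For the rest of this section we assume (A1) and (A2) with $\epsilon\leq\epsilon_0:=t_0/(2r)$. Then $e^{20\epsilon}\leq2$.

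Given $i\in I$ and $u,v\in D$, take points at successive distances at most $1$ along the curve in (A2), and apply $q$ to them. This gives a sequence of sites of $D$ from $u$ to $v$ with successive distances at most $5$. We fix one such sequence and call it the \emph{route} of $i$ from $u$ to $v$. If $u=v$, the route is that single site. Since $q$ changes $V_i-V_j$ by at most $4\epsilon$, every site $z$ on the route satisfies the entrywise inequality
\begin{equation}\label{route}
\frac{K(z)}{K_i(z)}\leq2\Big(\frac{K(u)}{K_i(u)}+\frac{K(v)}{K_i(v)}\Big).
\end{equation}

For a set $A$ of bijections $I\to D$, let $\partial A$ consist of those $\eta$ for which $1_A((y\,z)\eta)\neq1_A(\eta)$ for some short transposition $(y\,z)$ of $D$.

\begin{proposition}\label{weak}
There is $C_1=C_1(d)\geq1$ such that, for every subsystem and every $A$,
\begin{equation*}
\nu(A)\nu(A^c)\leq C_1n^4\,\nu(\partial A)^{1/2}.
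\end{equation*}
\end{proposition}

\begin{proof}
The case $\#D=1$ is trivial. Otherwise let $\sigma,\tau,\Xi$ be independent, where $\sigma$ and $\tau$ have law $\nu$. Put $m(\xi,a,b)=\pi(\xi)/Z_{ab}$. By Lemma \ref{coarse} and (\ref{ZZ}), the coarse path visits a state $(\xi,a,b)$ with probability at most $2m(\xi,a,b)$.

Turn the coarse path into a defect path by sending each moving particle along its route. Consider a move of $i$ from $u$ to $v$, and let $m_z$ be the value of $m$ when $i$ is at $z$. Then $1/m_z$ is proportional to $Z_{az}/K_i(z)$. Moreover, $Z_{az}$ is a linear function of $K(z)$ with nonnegative coefficients. So (\ref{route}) gives $1/m_z\leq2/m_u+2/m_v$, whence
\begin{equation*}
\min\{m_u,m_v\}\leq4m_z.
\end{equation*}
Thus, if the defect path visits $(\xi,a,b)$, the coarse path visits a state whose value of $m$ is at most $4m(\xi,a,b)$. That state has the same $a$ and is obtained by moving one particle from $b$, so there are at most $2n$ possibilities for it. Therefore
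\begin{equation}\label{visit}
\PP\big(\text{the defect path visits }(\xi,a,b)\big)\leq16n\,\pi(\xi)/Z_{ab}.
\end{equation}

Now apply Lemma \ref{lift}. The defect path is independent of $\Xi$. By (\ref{visit}) and a union bound over labels, the resulting sequence of bijections contains a given $\eta$ with probability at most
\begin{equation*}
16n\,\nu(\eta)\sum_\lambda\rho_\lambda(\eta),\qquad\text{where }\rho_\lambda(\eta)=\frac Z{Z_{a_\lambda b_\lambda}}\,\EE\,w_{\Theta_\lambda}(\eta).
\end{equation*}
Write $\rho_\lambda^2$ as an expectation over two independent copies of $\Xi$. Lemma \ref{second} and (\ref{EIT}) then give $\nu(\rho_\lambda^2)\leq3e^{t_0}\leq9$. If $\sigma\in A$ and $\tau\notin A$, the sequence meets $\partial A$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\nu(A)\nu(A^c)\leq16n\sum_\lambda\nu(\rho_\lambda1_{\partial A})\leq Cn^4\nu(\partial A)^{1/2}.\qedhere
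\end{equation*}
\end{proof}

\subsection{Proofs of the main results}\label{S3.5}

Proposition \ref{weak} says little about exponentially small sets. To handle them, we reveal the occupants of the sites one at a time until the set becomes likely. The last occupant revealed may itself be very unlikely. The following lemma lets us move it to a likely position without passing through a much less likely one.

\begin{lemma}\label{marg}
In any subsystem, let $p(z)=\nu(\sigma(i)=z)$. Every site $z$ on the route of $i$ from $u$ to $v$ satisfies
\begin{equation*}
\frac1{p(z)}\leq\frac2{p(u)}+\frac4{p(v)}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $u,v,z$ are distinct. Delete the row $i$, and form $B$ from the columns indexed by $D\setminus\{u,v,z\}$. Then
\begin{equation*}
Zp(z)=K_i(z)B(u,v),\quad Zp(u)=K_i(u)B(z,v),\quad Zp(v)=K_i(v)B(z,u).
\end{equation*}
Apply $B(\cdot,v)$ to (\ref{route}) and divide by $B(u,v)B(z,v)$. We get
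\begin{equation*}
\frac1{Zp(z)}\leq\frac2{Zp(u)}+\frac{2B(v,v)}{K_i(v)B(u,v)B(z,v)}.
\end{equation*}
By (\ref{AF2}), the last term is at most $4/(Zp(v))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Let $\partial A$ be the boundary of $A$ in the full system. A \emph{cell} is an event that specifies the occupants of all sites outside $D$, where $D$ is the site set of a subsystem. Given a cell $E$, the measure $\mu$ is the law $\nu$ of the subsystem formed by the remaining particles. The boundary of $A\cap E$ in that subsystem is contained in $\partial A$.

Put $\delta=(20C_1n^4)^{-2}$, and call $E$ \emph{pure} if $\mu(\partial A\mid E)\leq\delta$. By Proposition \ref{weak}, a pure cell satisfies
\begin{equation}\label{dich}
\mu(A\mid E)<0.1\qquad\text{or}\qquad\mu(A\mid E)>0.9.
\end{equation}

List the sites as $y_1,\dots,y_n$ with $|y_1|\geq\dots\geq|y_n|$. For $1\leq k<n$, put $D_k=\{y_k,\dots,y_n\}$. With $M=|y_k|$ we have $[M-1]^d\subseteq D_k\subseteq[M]^d$. Hence every point of $Q_M$ is within distance $2$ of $D_k$, even after any one site is deleted from $D_k$.

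Let $\mathcal C_k$ be the partition of $S_{N,d}$ according to the occupants of $y_1,\dots,y_k$. The partition $\mathcal C_0$ is trivial, and $\mathcal C_{n-1}$ consists of singletons. Call $(E,E')$ a \emph{crossing at level $k$} if
\begin{equation*}
E\in\mathcal C_{k-1},\quad E'\in\mathcal C_k,\quad E'\subseteq E,\quad\mu(A\mid E)\leq\tfrac12<\mu(A\mid E').
\end{equation*}
Since $\mu(A)\leq1/2$, every element of $A$ lies in $E'$ for some crossing. We claim that each crossing satisfies
\begin{equation}\label{claim}
\mu(E')\leq18n\,\delta^{-1}\mu(\partial A\cap E).
\end{equation}

Let $i$ be the occupant of $u=y_k$ on $E'$. For $z\in D_k$, consider the cell $E_z=E\cap\{\sigma(i)=z\}$, and put $p(z)=\mu(E_z\mid E)$. Thus $E_u=E'$. By Markov's inequality, the sites $z$ with $\mu(A\mid E_z)>2/3$ have total $p$-mass at most $3/4$. So there is a site $v$ with
\begin{equation*}
\mu(A\mid E_v)\leq2/3,\qquad p(v)\geq1/(4n).
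\end{equation*}
By Lemma \ref{marg}, each site $z$ on the route of $i$ from $u$ to $v$ in $D_k$ satisfies $p(z)\geq p(u)/(18n)$.

Suppose that $E_z$ is pure for every $z$ on this route. By (\ref{dich}), there are consecutive sites $z,z'$ with $\mu(A\mid E_z)>0.9$ and $\mu(A\mid E_{z'})<0.1$. The short transposition $(z\,z')$ maps $E_z$ bijectively onto $E_{z'}$. It changes weights by a factor between $e^{-10\epsilon}$ and $e^{10\epsilon}$, and so it changes conditional probabilities by a factor between $1/2$ and $2$. It also maps $(A\cap E_z)\setminus\partial A$ into $A$. Hence $\mu(A\mid E_{z'})\geq(0.9-\delta)/2>0.1$, a contradiction.

Thus some $E_z$ on the route is not pure, and
\begin{equation*}
\mu(\partial A\cap E)\geq\delta\,\mu(E)p(z)\geq\delta\,\mu(E')/(18n).
\end{equation*}
This proves (\ref{claim}). There are fewer than $n$ levels, and each $E\in\mathcal C_{k-1}$ contains at most $n$ members of $\mathcal C_k$. Summing over all crossings gives
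\begin{equation*}
\mu(A)\leq18n^3\delta^{-1}\mu(\partial A)\leq Cn^{11}\mu(\partial A).
\end{equation*}

Finally, write each short transposition $(y\,z)$ as a product of at most $2dr$ nearest neighbor transpositions along a shortest lattice path from $y$ to $z$. If the product changes $1_A$, then so does one of its factors. By (A1), each partial product changes $\mu$ by at most a constant factor. Each edge is used by at most $C$ short transpositions. Hence $\mu(\partial A)\leq C\cD(1_A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check the two conditions and then treat the algorithms in turn.

\paragraph{Part 1}
For the $L^1$ model, $V_i(y)=\beta|y-i|_1$ satisfies (A1) with $\epsilon=d\beta$. Let $h$ be the coordinatewise projection of $i$ onto $Q_M$. On $Q_M$, the potential $V_i(y)$ differs from $\beta|y-h|_1$ by a constant. If $z$ lies on the segment from $u$ to $h$, then
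\begin{equation*}
V_i(u)-V_i(z)=\beta|u-z|_1\geq V_j(u)-V_j(z)\qquad\text{for every }j.
\end{equation*}
The same holds with $v$ in place of $u$. So the segments from $u$ to $h$ and from $h$ to $v$ verify (A2).

For the $L^2$ model, $V_i(y)=\beta|y-i|_2^2$ satisfies (A1) with $\epsilon=2d\beta N$. The differences $V_i-V_j$ are affine, so the segment from $u$ to $v$ verifies (A2). Thus Theorem \ref{iso} applies in both cases if $\beta_0\leq\epsilon_0/(2d)$. In both cases we also have
\begin{equation}\label{mumin}
\log\big(1/\min_\sigma\mu(\sigma)\big)\leq\log n!+\epsilon Nn\leq Cn^2.
\end{equation}

\paragraph{Part 2}
A nearest neighbor exchange is accepted with probability at least $e^{-2\epsilon}$. So the Dirichlet form of the local Metropolis algorithm lies between $c\cD/n$ and $C\cD/n$. By Theorem \ref{iso} and Cheeger's inequality, its spectral gap is at least $cn^{-24}$, and
\begin{equation}\label{poinc}
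\Var_\mu(f)\leq Cn^{23}\cD(f).
\end{equation}
The Dirichlet form of the Metropolis algorithm is at least $c\cD/n^2$, so its gap is at least $cn^{-25}$. Both spectra lie in $[-1+2/n,1]$. Now (\ref{l2mix}) and (\ref{mumin}) give the result for these two chains.

\paragraph{Part 3}
Let $P$ be the hit and run operator (\ref{proj}), and let $f$ be a function of $\sigma$ with mean zero. Put $f_{d+1}=f$ and $f_j=\Pi_jf_{j+1}$. For each $j\in[d]$, Pythagoras' theorem and the Cauchy--Schwarz inequality give
\begin{equation*}
\|f\|_2^2-\|Pf\|_2^2\geq\sum_{l=1}^d\|f_{l+1}-f_l\|_2^2\geq\frac1d\|f-f_j\|_2^2\geq\frac1d\|f-\Pi_jf\|_2^2.
\end{equation*}

Fix an edge $\{y,z\}$ in direction $j$. Let $T$ send $(\sigma,u)$ to $((y\,z)\sigma,u)$ when $(y\,z)\sigma$ is allowed, and let it fix $(\sigma,u)$ otherwise. This involution preserves the joint law and leaves $\Pi_jf$ unchanged. Hence $\|f-f\circ T\|_2\leq2\|f-\Pi_jf\|_2$.

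Given $\sigma$, the exchange is allowed with probability at least $e^{-2\beta}$ in the $L^1$ model and at least $e^{-2\beta N}$ in the $L^2$ model. Both quantities are at least $e^{-2\beta_0}$. Averaging over the edges and using (\ref{poinc}), we obtain
\begin{equation*}
\|f\|_2^2-\|Pf\|_2^2\geq c\cD(f)/n\geq cn^{-24}\|f\|_2^2.
\end{equation*}
Another application of (\ref{l2mix}) and (\ref{mumin}) completes the proof.
\end{proof}

\section{Extension to the $L^2$ model at fixed $\beta$}\label{S4}

At fixed $\beta$, the quadratic potentials violate (A1), and our estimates are no longer uniform over boundary conditions. For the full system, however, positive definiteness can take the place of the Lipschitz bound.

\begin{theorem}\label{warm}
Let $d\geq3$. There are $\beta_0,C>0$, depending only on $d$, such that the following hold for $N\geq2$ and $0<\beta\leq\beta_0$.
\begin{itemize}
\item[(i)] Let $P$ be the Metropolis algorithm for $\tilde\PP_{\beta,d}$, and let the initial law $\nu_0$ have density $f_0$ with respect to $\tilde\PP_{\beta,d}$. For every $t\geq1$,
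\begin{equation*}
\|\nu_0P^t-\tilde\PP_{\beta,d}\|_{TV}\leq Cn^9t^{-1/2}\|f_0\|_2.
\end{equation*}
\item[(ii)] Let $0<\delta<1$ and $t\geq Cn^{22}\delta^{-2}$. Start from any permutation, and for $k=0,1,\dots,n^2$ run $t$ Metropolis steps with parameter $k\beta/n^2$. The final law is within $\delta$ of $\tilde\PP_{\beta,d}$ in total variation.
\end{itemize}
\end{theorem}

From here on we work with the full system $I=D=\Lambda$, $M=N$. Let $K$ be the matrix $(K_x(y))_{x,y\in\Lambda}$, and let $K[X,Y]$ denote its submatrix with rows $X$ and columns $Y$.

\begin{lemma}\label{psd}
For either model and every $\beta>0$, we have $\per K[X,Y]\leq Z$ whenever $\#X=\#Y$. In particular, $\mu(\sigma(x)=y)\leq K_x(y)$ and $Z_{ab}\leq nZ$.
\end{lemma}

\begin{proof}
The kernels $e^{-\beta|s-t|}$ and $e^{-\beta(s-t)^2}$ are positive definite on $\RR$, so $K$ is a Gram matrix. The Cauchy--Schwarz inequality for symmetric tensors \cite{MN} gives
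\begin{equation*}
(\per K[X,Y])^2\leq\per K[X,X]\,\per K[Y,Y].
\end{equation*}
Each factor on the right is at most $Z$, because $K$ is entrywise positive with unit diagonal. The last two assertions follow by expanding along one column.
\end{proof}

\begin{proof}[Proof of Theorem \ref{warm}]
Write $\mu=\tilde\PP_{\beta,d}$. We first find a substitute for Lemma \ref{second}.

\paragraph{Part 1}
Let $\theta,\theta',\cS$ be as in that lemma, and put $\psi=\theta'\theta$. For each $y$, the four sites appearing in (\ref{cocycle}) are within a bounded distance of $\psi y$. Hence $w_\theta w_{\theta'}\leq w_\psi H^{\sqrt\beta}$, where
\begin{equation*}
H(\sigma)=\prod_{y\in\cS}\exp\big(C\sqrt\beta\,(1+|\sigma^{-1}y-\psi y|)\big).
\end{equation*}

Now $Z\mu(w_\psi H)$ is a permanent with columns indexed by $y\in\Lambda$. Each column indexed by $\cS$ has sum at most
\begin{equation*}
\sum_{x\in\mathbb Z^d}\exp\big(-\beta|x|_2^2+C\sqrt\beta\,(1+|x|)\big)\leq C\beta^{-d/2}.
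\end{equation*}
The other columns are the vectors $K(\psi y)$, and each has sum at most $n$. Since $\psi$ takes at least $n-2$ values, it is injective outside a set $\cS_0$ of at most two sites. Expand the permanent along the columns in $\cS\cup\cS_0$. By Lemma \ref{psd}, each complementary minor is at most $Z$. So $\mu(w_\psi H)\leq n^2(C\beta^{-d/2})^{\#\cS}$, and in the same way $\mu(w_\psi)\leq n^2$. H\"older's inequality gives
\begin{equation*}
\mu(w_\theta w_{\theta'})\leq\mu(w_\psi)^{1-\sqrt\beta}\mu(w_\psi H)^{\sqrt\beta}
\leq n^2(C\beta^{-d/2})^{\sqrt\beta\,\#\cS}\leq n^2e^{t_0\#\cS},
\end{equation*}
provided that $\beta_0$ is small enough. By (\ref{EIT}), every label satisfies
\begin{equation}\label{secondL2}
\|\EE\,w_{\Theta_\lambda}\|_2^2\leq3n^2.
\end{equation}

\paragraph{Part 2}
Let $\sigma,\tau$ be independent with law $\mu$. By Lemmas \ref{coarse} and \ref{psd}, the coarse path visits $(\xi,a,b)$ with probability at most $2n\pi(\xi)/Z$. This time, when the particle $i$ has to move from $u$ to $v$, send it along shortest lattice paths from $u$ to the site $i$ and from there to $v$. Every site $z$ on the way satisfies $K_i(z)\geq\min\{K_i(u),K_i(v)\}$. As in the proof of (\ref{visit}), the resulting defect path visits $(\xi,a,b)$ with probability at most $4n^2\pi(\xi)/Z$.

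By (\ref{secondL2}), the sequence supplied by Lemma \ref{lift} contains $\eta$ with probability at most $\mu(\eta)\rho(\eta)$, where
\begin{equation*}
\rho=4n^2\sum_\lambda\EE\,w_{\Theta_\lambda},\qquad\|\rho\|_2\leq Cn^6.
\end{equation*}
For an unordered pair $e=\{\eta,\eta'\}$ of permutations differing by a transposition, put $m_e=\min\{\mu(\eta),\mu(\eta')\}$. The sequence uses $e$ with probability at most $m_e(\rho(\eta)+\rho(\eta'))$. The Dirichlet form of $P$ is $\cE(f)=2n^{-2}\sum_em_e(f(\eta)-f(\eta'))^2$. After erasing loops, the sequence uses each pair at most once. So for every $f$,
\begin{align*}
\|f-\mu(f)\|_1\leq\EE|f(\sigma)-f(\tau)|
&\leq\sum_em_e\big(\rho(\eta)+\rho(\eta')\big)|f(\eta)-f(\eta')|\\
&\leq n^2\|\rho\|_2\,\cE(f)^{1/2}\leq Cn^8\cE(f)^{1/2}.
\end{align*}
Take $f=P^tf_0$, which is the density of $\nu_0P^t$. Since $(1-s)s^{2t}\leq n/t$ for $s\in[-1+2/n,1]$, we have $\cE(P^tf_0)\leq n\|f_0\|_2^2/t$. This proves (i).

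\paragraph{Part 3}
Let $\mu_k$ be the $L^2$ model with parameter $k\beta/n^2$. Stage $0$ is the random transposition shuffle, whose absolute spectral gap is $2/n$ \cite{DS}. It therefore ends within $\delta/2$ of $\mu_0$. Since $0\leq\sum_x|\sigma(x)-x|_2^2\leq dn^2$, we have $\mu_{k-1}\leq e^{d\beta}\mu_k$. Markov kernels contract total variation. So by (i), each later stage increases the error by at most $Cn^9t^{-1/2}$. Summing over the $n^2$ stages proves (ii).
\end{proof}

\section{Mixing time lower bounds}\label{S5}

\subsection{Lattice permutations with $L^1$ distance}

The next result shows that at fixed $\beta$ the mixing time does grow as a power of $N$. The test function is the signed area of the cycles, which is used in simulations to measure the superfluid fraction \cite{SKC}.

\begin{theorem}\label{lower}
Let $d\geq3$ and fix $0<\beta\leq\beta_0$, where $\beta_0=\beta_0(d)$ is small enough. There is $c_\beta>0$ such that for all large $N$, the hit and run algorithm for $\PP_{\beta,d}$ has $\tmix\geq c_\beta N$, and both Metropolis algorithms have $\tmix\geq c_\beta N^{d+2}$.
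\end{theorem}

\begin{proof}
Put $x\wedge y=x_1y_2-x_2y_1$ and $F(\sigma)=\sum_xx\wedge\sigma(x)$. By Lemma \ref{psd}, the fourth moment of $|\sigma^{-1}y-y|$ under $\mu=\PP_{\beta,d}$ is at most $C_\beta$, uniformly in $y$ and $N$.

\paragraph{Part 1}
We show that $\Var_\mu(F)\geq cN^{d+2}$ for large $N$. Let $L=2\lfloor N/4\rfloor$. Let $\omega$ run counterclockwise at unit speed around a circle of length $L$, centered at the origin in the plane of the first two coordinates. Let $U$ be uniform on $[N/4,3N/4]^d$ and independent of $\Xi$. The closed curve
\begin{equation*}
\gamma(s)=U+\omega(s)+\Xi(\min\{s,L-s\}),\qquad0\leq s\leq L,
\end{equation*}
lies in $Q_N$. Since $\sqrt2/\pi-1/4>1/5$, the distance between two of its points is at least one fifth of the cyclic distance between their parameters. Put $k=\lfloor L/6\rfloor$, and round the points $\gamma(jL/k)$, $j\in\mathbb Z/k\mathbb Z$, to nearest sites $y_j$. These sites are distinct. The cyclic permutation $\Theta:y_j\mapsto y_{j+1}$ is $r$-close to $\gamma$.

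Let $\sigma$ have law $\mu$ and be independent of $\gamma$. Then $\Theta^{-1}\sigma$ has density $\rho=\EE\,w_\Theta$ with respect to $\mu$. Let $(\gamma',\Theta')$ be an independent copy of $(\gamma,\Theta)$. Since $\Theta'\Theta$ is a bijection, (\ref{cocycle}) gives $\mu(\rho^2)\leq\EE e^{2rd\beta\#\cS(\gamma,\gamma')}$.

Condition on $U$ and $\gamma'$, and apply (\ref{halves}) and Lemma \ref{hit} to the two halves of $\gamma$. On averaging over $U$, each point $\gamma(s)$ falls in the $(3r+1)$-neighborhood of $\gamma'$ with probability at most $CN^{1-d}$. Hence
\begin{equation*}
\Var_\mu(\rho)=\mu(\rho^2)-1\leq C\,\EE(J_1+J_2)\leq CN^{2-d}.
\end{equation*}

On the other hand,
\begin{equation*}
F(\sigma)-F(\Theta^{-1}\sigma)=\sum_jy_{j-1}\wedge y_j+\sum_j(\sigma^{-1}y_j-y_j)\wedge(y_j-y_{j-1}).
\end{equation*}
The expectation of the second sum is at most $C_\beta N$ in absolute value. The first sum is twice the signed area of a polygon, and rounding changes it by at most $CN$. The coordinates of $\Xi$ are independent and centered. So before rounding, its expectation is twice the area of the regular $k$-gon inscribed in $\omega$. Therefore $|\mathrm{Cov}_\mu(F,\rho)|\geq cN^2$ for large $N$, and the Cauchy--Schwarz inequality gives $\Var_\mu(F)\geq cN^{d+2}$.

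\paragraph{Part 2}
Exchanging the occupants $x,x'$ of the sites $y,z$ changes $F$ by $(x-x')\wedge(z-y)$. Both $|x-x'|$ and $|z-y|$ are bounded by sums of displacements of the occupants of $y$ and $z$, before and after the move. For fixed $y,z$, the Metropolis update preserves $\mu$. Hence $\cE(F)\leq C_\beta$ for both Metropolis algorithms, and their spectral gaps are at most $C_\beta N^{-d-2}$. A reversible chain with gap $\alpha$ has $\tmix\geq(\alpha^{-1}-1)\log2$ \cite[Chapter 12]{LP}. This proves the bound for these two chains.

\paragraph{Part 3}
For the hit and run algorithm, $\Pi_jF=F$ unless $j\in\{1,2\}$. Since $\sigma$ is a bijection,
\begin{equation*}
F(\sigma)=\sum_x(\sigma(x)_1-x_1)(\sigma(x)_2-x_2)+2\sum_xx_1(\sigma(x)_2-x_2).
\end{equation*}
The second sum is fixed by $\Pi_1$. Split the first according to the line in direction $1$ that contains $\sigma(x)$. Under the conditioning that defines $\Pi_1$, the $N^{d-1}$ lines are independent. The contribution of each line has second moment at most $C_\beta N^2$. So $\|F-\Pi_1F\|_2^2\leq C_\beta N^{d+1}$, and by symmetry the same holds for $\Pi_2$.

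For any orthogonal projection $\Pi$ and any $f$, we have $\|F-\Pi f\|_2^2\leq\|F-\Pi F\|_2^2+\|F-f\|_2^2$. Iterating this along (\ref{proj}) gives
\begin{equation*}
\|F-P^tF\|_2^2\leq C_\beta tN^{d+1}.
\end{equation*}
At $t=4\tmix$, the total variation distance from every start is at most $1/16$ \cite[Chapter 4]{LP}. The operator $f\mapsto P^tf-\mu(f)$ then has norm at most $1/8$ on $L^\infty$ and at most $2$ on $L^1$. By interpolation, its norm on $L^2$ is at most $1/2$. Thus $\|F-P^tF\|_2^2\geq\frac14\Var_\mu(F)$, and Part 1 gives $\tmix\geq c_\beta N$.
\end{proof}

\subsection{Lattice permutations with $L^2$ distance}

For hit and run, the restriction $\beta\leq\beta_0/N$ in Theorem \ref{main} is necessary up to a factor of order $\log N$.

\begin{proposition}\label{stuck}
For every $d$, all large $N$ and all $\beta\geq1/N$, the hit and run algorithm for $\tilde\PP_{\beta,d}$ satisfies $\tmix\geq\frac12e^{\beta N}$.
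\end{proposition}

\begin{proof}
Fix a particle $x$ with $x_1=\lceil N/2\rceil$, and let $A=\{\sigma:\sigma(x)_1=N\}$. By Lemma \ref{psd}, $\tilde\PP_{\beta,d}(A)\leq ne^{-\beta\lfloor N/2\rfloor^2}\leq1/4$ for large $N$. The chain can leave $A$ only if $u_{x,1}\leq e^{2\beta x_1(N-1)}$. In each step this has probability $e^{-2\beta x_1}\leq e^{-\beta N}$. So a chain started in $A$ is at total variation distance at least $3/4-te^{-\beta N}$ from equilibrium after $t$ steps.
\end{proof}

\end{document}
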